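# Transport Limits of Predictive Maxwell's Demons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the optimal mass and heat currents of a Maxwell's demon that has response time $\tau$ and knows future particle arrivals. For a fast gate, prediction reduces the lost current from order $\tau$ to order $\tau^2$. For a slow gate pumping against a gradient, it multiplies the current by a factor asymptotic to $H\tau$, so its advantage is unbounded. We obtain $H$ explicitly for mass transport at any bias, and for heat transport at weak bias. We also prove that the performance of a slow demon tends to a step function of its future sight, which rules out a previously fitted saturation law as a general description of the optimal demon.

**Introduction.** Landauer's principle fixes the entropic cost of sorting molecules [1], but it does not say how quickly they can be sorted. Rupprecht and Vural addressed this question with a demon that updates its gate once every $\tau$ [2]. They then allowed the demon to foresee arrivals and choose its own switching times [3]. Their simulations showed that prediction increases the currents, and suggested a simple law for the dependence on future sight. They left two problems open: finding the growth rate of the Bellman equations that define the best schedule, and deriving that law.

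Here we find the growth rate asymptotically for both fast and slow gates, and determine which part of the law is correct.

Several of our tools come from other fields. The slow gate analysis adapts the double sum method of Pickands [4] and the change of measure used for scan statistics [5,6]. Those works concern the probability of one large fluctuation, while we optimize an entire schedule. The constant $H$ comes from a boundary value problem of the type introduced for coupled queues [7,8]. Cluster decompositions, and lower bounds based on two indistinguishable futures, have also been used in online batching [9,10].

**Non-predictive demons.** We use the model of [2,3]. Particles reach the gate from the left and right as independent Poisson processes with positive rates $\nu_l,\nu_r$, and $\nu=\nu_l+\nu_r$. A left arrival scores $+v_l$ and a right arrival scores $-v_r$. For the *number* demon, $v_l=v_r=1$. For the *energy* demon in $d$ dimensions, the $v_s$ are independent Gamma variables with shape $\alpha=(d+1)/2$ and rate $\beta_s$, the inverse temperature of side $s=l,r$.

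Let $X_t$ be the total score of arrivals in $(0,t]$. Write $\mu=\mathbb EX_1$ and $\sigma^2=\operatorname{Var}X_1$, and let $j=\nu_l\mathbb Ev_l$ be the current of an infinitely fast demon. The non-predictive demon opens during each bin of length $\tau$ whose score is positive. Its current is

$$J_0=m(\tau)/\tau,\qquad m(t)=\mathbb EX_t^+,\tag{1}$$

where $x^+=\max(x,0)$.

The demon pumps against the spontaneous flow when $\mu<0$. The strictly convex function $\psi(\lambda)=\ln\mathbb Ee^{\lambda X_1}$ then has a minimum $-I<0$ at some $\theta>0$. For the number demon,

$$\theta=\tfrac12\ln(\nu_r/\nu_l),\qquad I=(\sqrt{\nu_r}-\sqrt{\nu_l})^2.\tag{2}$$

For the energy demon, with $u_s=(\nu_s\beta_s^\alpha)^{1/(\alpha+1)}$,

$$\theta=\frac{\beta_lu_r-\beta_ru_l}{u_l+u_r},\qquad I=\nu-\frac{(u_l+u_r)^{\alpha+1}}{(\beta_l+\beta_r)^\alpha}.\tag{3}$$

Reweighting paths by $e^{\theta X_t+It}$ gives a centered process with variance $s_t^2=\psi''(\theta)t$. Marking this law by a tilde,

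$$\mathbb E(X_t+x)^+=e^{\theta x-It}\,\tilde{\mathbb E}f(X_t+x),\qquad f(y)=y^+e^{-\theta y}.$$

The local limit theorem states that $\sqrt{2\pi}\,s_t\tilde{\mathbb P}(X_t=y)-e^{-y^2/2s_t^2}\to0$ uniformly in integer $y$ for the number demon [11]. For the energy demon it holds uniformly in real $y$, with $\tilde{\mathbb P}(y\le X_t<y+\delta)/\delta$ in place of the point probability, for any fixed $\delta>0$ [12]. Summing against $f$ gives, as $t\to\infty$,

$$m(t)\simeq\frac{e^{-It}}{\chi^2\sqrt{2\pi\psi''(\theta)t}},\qquad \mathbb E(X_t+x)^+\simeq e^{\theta x}m(t).\tag{4}$$

Here $\simeq$ means that the ratio tends to one, and $x$ is fixed. For the number demon $x$ is an integer and $\chi=2\sinh(\theta/2)$, while $\chi=\theta$ for the energy demon.

We will also need $\epsilon(t)=\sup_{x\in\mathbb R}e^{-\theta x}\mathbb E(X_t+x)^+$. It satisfies

$$\epsilon(t)\le e^{-It}/\theta,\qquad \limsup_{t\to\infty}\epsilon(t)/m(t)\le e^\theta.\tag{5}$$

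The first bound uses $f\le1/\theta$. The second uses the uniformity of the local limit theorem, after rounding $x$ up in the integer case.

**Predictive demons.** A schedule is admissible if its successive switches are at least $\tau$ apart. Each open window $(s,t]$ earns $X_t-X_s$. Let $S_T$ be the best score on $[0,T]$. Up to end effects of bounded mean, which we drop throughout, this is the continuous time value of the Bellman equations of [3].

A demon with *sight* $t_s$ acts at time $t$ knowing all arrivals up to $t+t_s$. Let $J(t_s)$ be the supremum of the long time mean current over all such demons. For unlimited sight we write

$$J=\lim_{T\to\infty}\mathbb ES_T/T,\qquad G=J/J_0,$$

and call $G$ the *gain*. Exchanging open and closed shows that $J(t_s)-\mu$ and $J_0-\mu$ are the currents of the system with its two sides exchanged. Results for $\mu\le0$ therefore cover all cases.

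To see that the limit exists, cut the arrival sequence at every gap longer than $2\tau$, and call the pieces *clusters*. An optimal schedule for one cluster needs no switches outside its span. The gate can be set to the required initial state a time $\tau$ before each cluster begins, so the clusters can be optimized separately. They are independent, occur at rate $\nu p$ with $p=e^{-2\nu\tau}$, and contain $n$ arrivals with probability $p(1-p)^{n-1}$.

Charge a cost $v_l$ for each blocked left particle and $v_r$ for each admitted right particle. If $\delta_n$ is the mean minimal cost of a cluster of size $n$, the renewal reward theorem gives

$$J=j-\nu p^2\sum_{n\ge1}(1-p)^{n-1}\delta_n.\tag{6}$$

Keeping the gate closed shows that $0\le\delta_n\le nj/\nu$. The terms with $n>N$ thus contribute at most $j(1+Np)(1-p)^N$, and the series converges for every $\tau$.

**The advantage of prediction.** We begin with fast gates. A cluster of at most three particles has a cost only if it consists of three alternating arrivals within a time $\tau$. Its cost is then the smallest of the three magnitudes. To leading order the two gaps are uniform on $[0,2\tau]$, so their sum is below $\tau$ with probability $1/8$. Larger clusters contribute $O(\tau^3)$ to (6). Hence

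$$J=j-\frac{\nu_l\nu_r\tau^2}{2}\Big[\nu_l\mathbb E\min(v_l,v_l',v_r)+\nu_r\mathbb E\min(v_l,v_r,v_r')\Big]+O(\tau^3),\tag{7}$$

where primes denote independent copies. In contrast, bins with one arrival from each side give $J_0=j-\nu_l\nu_r\tau\,\mathbb E\min(v_l,v_r)+O(\tau^2)$. Prediction removes the entire first order loss.

Our main result concerns slow gates. *For either demon with $\mu<0$, as $\tau\to\infty$,*

$$J\simeq H\,m(\tau),\qquad G\simeq H\tau,\qquad H=\lim_{L\to\infty}\frac{h(L)}L\in(0,\infty).\tag{8}$$

Here, with $A,B$ independent copies of $X$,

$$h(L)=e^{IL}\,\mathbb Ee^{\theta Z_L},\qquad Z_L=\max_{0\le s\le t\le L}(A_L-A_s+B_t).$$

*For the number demon,*

$$H=\frac{(\nu_r-\nu_l)^2}{\nu_r}\exp\left[-\frac1\pi\int_0^\pi\phi(k)\cot\frac k2\;\frac{\cosh\theta-1}{\cosh\theta-\cos k}\,dk\right],\tag{9}$$

where $\omega>0$ and

$$\phi(k)=\arctan\frac{\sin k}{\sinh\theta+\sinh\omega},\qquad\cosh\omega=\cosh\theta+1-\cos k.$$

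The optimal mass current is therefore

$$J\simeq\frac HI\,\frac{(\nu_l\nu_r)^{1/4}}{\sqrt{4\pi\tau}}\;e^{-(\sqrt{\nu_r}-\sqrt{\nu_l})^2\tau}.$$

At weak bias the constant is universal. *As the gas parameters approach a point with $\mu=0$, both demons obey*

$$H\simeq2\sqrt2\,I\simeq\sqrt2\,\mu^2/\sigma^2.\tag{10}$$

Exactly at $\mu=0$ the gain stays bounded. Appendix B proves that it converges to a number $g_*$ that is the same for both demons, all dimensions and all balanced gases:

$$\lim_{\tau\to\infty}G=g_*,\qquad\pi/2\le g_*\le\sqrt{2\pi}.\tag{11}$$

Finally, we consider finite sight. The simulations of [3] were fitted by

$$J(t_s)/J=1-e^{-\lambda_\tau t_s}.\tag{12}$$

The exponential order of the tail is correct. For fixed $\tau$, Appendix C gives constants $\lambda_\pm>0$ such that, for all large $t_s$,

$$e^{-\lambda_+t_s}\le1-J(t_s)/J\le e^{-\lambda_-t_s}.\tag{13}$$

The full curve, however, has a threshold at $t_s=\tau$. *For $\mu<0$ there is a constant $C$, independent of $\tau$ and $u$, such that*

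$$\frac{J(\tau-u)}J\le C\sqrt{1+Iu}\;e^{-(\theta|\mu|-I)u}\qquad(0\le u\le\tau,\ \tau\text{ large}),\tag{14}$$

$$\liminf_{\tau\to\infty}\frac{J(\tau+u)}J\ge1-\frac C{Iu}\qquad(Iu\ge1).\tag{15}$$

Strict convexity of $\psi$ gives $\theta|\mu|>I$. Since $J(t_s)$ is nondecreasing, $J(t_s)/J$ rises from $o(1)$ to $1-o(1)$ between the sights $\tau\pm\sqrt{\tau/I}$. Over that interval the right side of (12) changes by $o(1)$, uniformly in $\lambda_\tau$. Thus every choice of $\lambda_\tau$ makes an error of at least $1/2-o(1)$ somewhere.

This conclusion concerns the optimal demon. It is compatible with (12) being a useful fit to the replanning rule and parameters simulated in [3].

**Analysis of the slow gate.** We now prove (8), (14) and (15). Profitable windows are rare and occur in clumps, so the main task is to show that different clumps seldom compete.

Choose the time unit so that $I=1$. By strict convexity, $\psi(\theta/2)=-\frac12-c$ with $c>0$. Define

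$$U=\max_{0\le s\le t\le4}(X_t-X_s),\qquad\Lambda=\mathbb Ee^{\theta U}.$$

The total left score in $[0,4]$ bounds $U$, so $\Lambda<\infty$. We write $C_0$ for constants that depend only on $\theta,\Lambda,1/c$ and stay bounded when these do. By (4) and (5), for large $\tau$,

$$\epsilon(t)e^t\le2e^\theta m(\tau)e^\tau\qquad\text{for all }t\ge\tau/2.\tag{16}$$

For integers $i$ and $n\ge0$, the *cell* $(i,n)$ consists of the windows $(s,t]$ with $s\in[i,i+1]$ and $t-\tau\in[i+n,i+n+1]$. Let $V_{i,n}$ be their best score. These windows share a core of length $\tau+n-1$, and the two end intervals add at most an independent copy of $U$. Hence

$$\mathbb EV_{i,n}^+\le\Lambda\,\epsilon(\tau+n-1)\le C_0e^{-n}m(\tau).\tag{17}$$

For two cells with $i'<i$, we claim that, uniformly in the indices,

$$\mathbb E\big[V_{i,n}^+;V_{i',n'}>0\big]\le e^{-(n+n')/2}\Big[C_0e^{-c(i-i'-1)}m(\tau)+O(e^{-(1+c)\tau})\Big].\tag{18}$$

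Call the two scores $V,V'$, and remove the union of the four end intervals from the time axis. Of the remaining time, let $P$ be the length covered by both cores, and $D$ the length covered by exactly one. Each core loses at most two units, and the interval from $i'+1$ to $\min(i,i'+\tau)$ counts toward $D$. Therefore

$$2P+D\ge2\tau+n+n'-6,\qquad D\ge\min(i-i',\tau)-1.$$

Now join the removed pieces in order. Their total length is at most four, and each window meets the joined set in an interval. It follows that

$$\tfrac12(V+V')\le X^{(1)}_P+\tfrac12X^{(2)}_D+U,$$

with independent copies on the right. Since $V^+\mathbf 1_{V'>0}\le(V+V')^+$, the left side of (18) is at most

$$2\Lambda\,\epsilon(P)e^{-(1/2+c)D}\le2\Lambda\,\big[\epsilon(P)e^P\big]\,e^{3-\tau-(n+n')/2-cD}.$$

If $D\ge\tau-6$, the first bound in (5) gives the error term of (18). Otherwise $P>\tau/2$ and $D\ge i-i'-1$, and (16) gives the main term. This proves the claim.

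Next fix an integer $L\ge1$. *Block* $k$ consists of the windows with $kL\le s\le t-\tau\le(k+1)L$. Let $Y_k$ be the positive part of their best score. For $\tau\ge L$, $Y_k$ has the law of $(X_{\tau-L}+Z_L)^+$ with independent summands. Equation (4) and dominated convergence, justified by (16), give

$$\mathbb EY_k/m(\tau)\to h(L).$$

For an upper bound on $J$, note that openings are at least $2\tau$ apart, so at most one falls in $[0,L)$. Its window lies either in block $0$ or in a cell with $0\le i<L\le i+n$. There are at most $n$ such cells for each $n$. Summing (17) and using stationarity,

$$LJ\le\mathbb EY_0+C_0m(\tau).$$

For a lower bound, let the demon use the best window of block $k$ exactly when $Y_k>0$ and the preceding $\lceil2\tau/L\rceil$ blocks all have $Y=0$. The windows used are at least $\tau$ long and at least $\tau$ apart, and the rule needs only sight $\tau+L$. The mean score forfeited in block $0$ is bounded by summing (18) over $0\le i<L$, $-L\lceil2\tau/L\rceil\le i'<0$ and all $n,n'$. The main terms form convergent geometric series, with a bound independent of $L$. The error terms total $o(m(\tau))$.

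Combining the two bounds,

$$\frac{h(L)-C_0}L\le\liminf_{\tau\to\infty}\frac{J(\tau+L)}{m(\tau)}\le\limsup_{\tau\to\infty}\frac J{m(\tau)}\le\frac{h(L)+C_0}L.\tag{19}$$

Since $L$ is arbitrary and $J(\tau+L)\le J$, the ratio $J/m(\tau)$ has a finite limit $H$, and

$$|h(L)-HL|\le C_0.\tag{20}$$

To show that $H>0$, consider only the windows $(kb,kb+\tau]$, for a fixed integer $b$. Use one when its score is positive and no such window starting in the preceding $2\tau$ has a positive score. By (18),

$$bH\ge1-C_0\sum_{k\ge1}e^{-c(kb-1)},$$

which is positive for large $b$. This proves (8). Equations (19) and (20), with $L=\lfloor u\rfloor$, then give (15).

For (14), suppose that a demon with sight $t_s=\tau-u$ opens at time $s$. It must remain open for a time $u$ that it has not seen. Afterwards it can gain at most a copy of $M=\sup_{t\ge0}X_t$. This has finite mean, since $e^{\theta X_t}$ is a supermartingale and so $\mathbb P(M>x)\le e^{-\theta x}$. By the strong Markov property at $s+t_s$, the conditional mean score of the window is at most $X_{s+t_s}-X_s-|\mu|u+\mathbb EM$. Each unit interval contains at most one opening, so

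$$J(t_s)\le\mathbb E\Big[\max_{0\le s\le1}(X_{s+t_s}-X_s)-|\mu|u+\mathbb EM\Big]^+\le\Lambda e^{\theta(\mathbb EM-|\mu|u)}\,\epsilon\big((t_s-1)^+\big).$$

Equations (4) and (5) give $\epsilon(t)\le C(1+t)^{-1/2}e^{-t}$. Dividing by $J\simeq Hm(\tau)$ and using $\tau\le(1+t_s)(1+u)$ proves (14). Equations (9) and (10) are derived in Appendix A.

**Discussion.** No amount of foresight changes the exponent $I$ with which an uphill current decays as the gate slows down. Prediction changes the prefactor, from $\tau^{-3/2}$ to $\tau^{-1/2}$. A demon with fixed bins gets one chance per time $\tau$ to catch a rare favorable fluctuation, whereas the optimal demon gets the equivalent of $H\tau$ chances. Nearly all of this gain is available once its sight exceeds $\tau$ by a large multiple of $1/I$, however slow the gate is.

Three quantities remain without closed forms. At intermediate $\tau$ we have only the series (6). For the energy demon at finite bias, $H$ is determined by the limit in (8), with the error bound (20). The universal number $g_*$ is confined to the interval (11), but we have not found its value.

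## Appendix A: The gain constant

Consider the number demon in the original time units. Put $z=e^\theta$ and $\gamma=\sqrt{\nu_l\nu_r}=z\nu_l=\nu_r/z$.

Reweighting $A$ by $z^{A_L}e^{IL}$ makes it a symmetric walk with rate $\gamma$ in each direction, and leaves $B$ unchanged. In this appendix the tilde denotes this law. Define

$$\ell_t=-\min_{s\le t}A_s,\quad Q_t=A_t+\ell_t,\quad K_t=B_t+\ell_t,\quad R_t=\max_{s\le t}K_s-K_t.$$

Then $h(L)=\tilde{\mathbb E}z^{K_L+R_L}$. Introduce the weights

$$w_t(q,n)=\tilde{\mathbb E}\big[z^{K_t};Q_t=q,R_t=n\big].$$

The maximum of $K$ increases when $R=0$ and either $B$ steps up, or $A$ steps down while $Q=0$. Thus

$$h'(t)=(z-1)\nu_l\Big[\sum_qw_t(q,0)+z\,w_t(0,0)\Big].\tag{A1}$$

We first justify passing to stationary weights. Undoing the reweighting gives $\sum_nw_t(q,n)=z^q\,\mathbb P(Q_t=q)$. Under the original law, $Q$ is an M/M/1 queue of load $z^{-2}$ started empty, which increases stochastically to its geometric stationary law. Hence

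$$\sum_nw_t(q,n)\le z^{-q},\qquad\sum_nw_t(0,n)\to1-z^{-2}.\tag{A2}$$

In particular $\tilde{\mathbb E}z^{K_t}\le C$, and so $\tilde{\mathbb E}z^{\ell_t}\le Ce^{It}$. Writing $\psi(\theta/2)=-(\frac12+c)I$, independence and Jensen's inequality give

$$\tilde{\mathbb E}z^{K_t/2}\le e^{t\psi(\theta/2)}\big(\tilde{\mathbb E}z^{\ell_t}\big)^{1/2}\le Ce^{-cIt}.$$

The maximum of $K$ on $[0,t]$ is attained at $u=0$ or at an upward jump time $u$. Such jumps have rate at most $\nu_l+\gamma$, and $K_t-K_u$ is bounded above by a fresh copy of $K_{t-u}$. Summing $z^{K_u}z^{(K_t-K_u)/2}$ over these times,

$$\sum_{q,n}z^{n/2}w_t(q,n)\le Ce^{-cIt}+C\int_0^te^{-cI(t-u)}du\le C'.\tag{A3}$$

By (A2) and (A3), $w_t(q,n)\le Cz^{-q/2-n/4}$ uniformly in $t$. The averages $L^{-1}\int_0^Lw_t\,dt$ therefore converge in $\ell^1$ along a subsequence. Their limit $w$ solves the stationary forward equation, because $(w_L-w_0)/L\to0$.

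Let $W_q(y)=\sum_nw(q,n)y^n$, so that $W_0(1)=1-z^{-2}$. The move $n\mapsto(n-1)^+$ acts on generating functions as

$$\mathcal TW(y)=W(y)/y+(1-1/y)W(0).$$

Including the change in $z^K$, each step of $B$ has weight $\gamma$. Each step of $A$ also has weight $\gamma$, except a down step at $Q=0$, which has weight $z\gamma$ and applies $\mathcal T$. The total jump rate is $\nu+2\gamma=2\gamma(\cosh\theta+1)$. The stationary equation is therefore

$$2(\cosh\theta+1)W_q=(y+\mathcal T)W_q+W_{q+1}+W_{q-1},\qquad q\ge0,\tag{A4}$$

with the convention $W_{-1}=z\mathcal TW_0$.

Summing over $q$, with $\Sigma=\sum_{q\ge0}W_q$, gives

$$(2\cosh\theta-y-1/y)\Sigma(y)=(1-1/y)\big[\Sigma(0)+zW_0(0)\big]+(z/y-1)W_0(y).$$

The left side vanishes at $y=1/z$. Comparing with the time average of (A1),

$$H=(\nu_r-\nu_l)\,W_0(1/z).\tag{A5}$$

To find $W_0$, set $y=e^{ik}$ and $\widehat W(y)=yW(y)+W(1/y)$. Direct substitution gives

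$$\widehat{(y+\mathcal T)W}=(y+1/y)\widehat W,\qquad\widehat{\mathcal TW}=W(y)+yW(1/y).$$

So (A4) becomes $\widehat W_{q+1}+\widehat W_{q-1}=2\cosh\omega\,\widehat W_q$. Boundedness in $q$ forces $\widehat W_0=e^{-\omega}\widehat W_{-1}$, that is,

$$(y-e^{\theta-\omega})W_0(y)=(ye^{\theta-\omega}-1)W_0(1/y).$$

Because $\tanh\frac{\omega-\theta}2\cot\frac k2=\sin k/(\sinh\theta+\sinh\omega)$, this is equivalent to

$$W_0(y)=e^{2i\phi(k)}W_0(1/y).$$

The function $\phi$ is smooth, odd and periodic. Expand it as $\sum_{n\ge1}\phi_n\sin nk$, and put $\Phi(y)=\sum_{n\ge1}\phi_ny^n$. Then $W_0e^{-\Phi}$ is invariant under $y\to1/y$ on the unit circle and has no negative Fourier modes. It is therefore constant, and

$$W_0(1/z)=(1-z^{-2})\,e^{\Phi(1/z)-\Phi(1)}.$$

Summing the sine series gives

$$\Phi(e^{-a})=\frac1\pi\int_0^\pi\frac{\phi(k)\sin k}{\cosh a-\cos k}\,dk,\qquad a\ge0.$$

Taking $a=\theta$ and $a=0$ and inserting the result in (A5) proves (9).

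For the weak bias limit, substitute $k=\theta x$ in (9). As $\theta\to0$, we have $\phi\to\frac12\arctan x$. Since $0\le\phi\le x/2$, the integrand in $x$ is bounded by a constant times $(1+x^2)^{-1}$. The exponent tends to

$$-\frac1\pi\int_0^\infty\frac{\arctan x}{x(1+x^2)}\,dx=-\frac{\ln2}2.$$

The prefactor equals $I(1+1/z)^2\simeq4I$, which proves (10) for the number demon.

For either demon, Taylor expansion at weak bias gives $\theta\simeq|\mu|/\sigma^2$, $I\simeq\mu^2/2\sigma^2$, and $\psi(\lambda\theta)/I\to\lambda^2-2\lambda$ for every real $\lambda$. The Lévy process $\theta X_{t/I}$ thus converges to Brownian motion with variance $2$ and drift $-2$. Doob's inequality bounds each exponential moment of its extrema on bounded intervals, uniformly near the limit.

In units with $I=1$, it follows that $\Lambda$ stays bounded, $c\to1/4$, and each $h(L)$ has the same limit for both demons. The constant in (20) is then uniform, so $H/I$ also has the same limit for both. This proves (10) for the energy demon.

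## Appendix B: Balanced gases

Let $\mu=0$. Restricting a schedule to intervals of length $T$ gives $J\le\mathbb ES_T/T$. Conversely, optimize such intervals separately, with buffers of length $2\tau$ between them, and switch at the middle of a buffer when necessary. The buffer arrivals are independent of these choices and have zero mean score. Hence $J\ge\mathbb ES_T/(T+2\tau)$.

For $T=n\tau$ there are at most $n+1$ switches, so $S_T$ is Lipschitz in the supremum norm of the path. Donsker's theorem and Doob's $L^2$ inequality give $\mathbb ES_{n\tau}/(\sigma\sqrt\tau)\to a_n$. Here $a_n$ is the mean optimal score of a standard Brownian motion $\mathcal B$ on $[0,n]$, with response time one.

All limit points of $J\sqrt\tau/\sigma$ lie in $[a_n/(n+2),a_n/n]$ for every $n$. The ratio therefore converges to $a_*=\lim a_n/n$. Since $J_0\sqrt\tau/\sigma\to1/\sqrt{2\pi}$, we obtain $g_*=\sqrt{2\pi}\,a_*$.

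The upper bound uses the idea behind truncated variation [13]. Reflect $\mathcal B$ in $[0,1]$, writing the reflected process as $\xi=\mathcal B+L^0-L^1$, with nondecreasing boundary terms $L^0,L^1$. Itô's formula for $\xi^2$ gives $\mathbb EL^1_n=n/2+O(1)$. Each window earns at most one plus its increment of $L^1$, and there are at most $n/2+2$ windows. Thus $a_*\le1$.

For the lower bound, set $T_0=0$. For odd $k$, let $T_k$ be the first time at which the minimum of $\mathcal B$ since $T_{k-1}$ is one time unit old. For even $k$, use the maximum. Open the gate at $T_k-1$ for odd $k$, and close it at $T_k-1$ for even $k$. This is admissible because $T_k-T_{k-1}\ge1$.

By Lévy's reflection theorem, $T_k-T_{k-1}$ is distributed as the first time a Brownian excursion reaches age one, and $r_k=|\mathcal B_{T_k}-\mathcal B_{T_k-1}|$ as its height then. That time has mean $2$, and the height has density $re^{-r^2/2}$, with mean $\sqrt{\pi/2}$ [14].

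One cycle earns $r_1+r_2+\mathcal B_{T_2}-\mathcal B_{T_1}$. By Wald's identity its mean score is $\sqrt{2\pi}$, and its mean duration is $4$. The cycles are independent and identically distributed, so $a_*\ge\sqrt{2\pi}/4$. This proves (11).

## Appendix C: Long future sight

Suppose $t_s\ge(2N+1)\tau$. A time $\tau$ before a cluster of size at most $N$ begins, the demon can see all of it and verify that it has ended. It can treat these clusters optimally and keep the gate closed for the others. The tail bound after (6) gives

$$J-J(t_s)\le j(1+Np)(1-p)^N,$$

which proves the upper bound in (13).

For the lower bound, use units with $\tau=1$ and take $n=\lceil t_s\rceil+1$. Consider the following complete list of arrivals in $(-2,n+0.1]$, all with magnitudes in $[1,3/2]$ in a fixed unit of score. There is one right particle in $(0.6,0.65)$. For each $k=1,\dots,n$ there is a pair in $(k,k+0.05)$, from the left for odd $k$ and from the right for even $k$. This pattern has probability at least $\eta^{n+1}$, for some $\eta>0$ independent of $n$.

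Two continuations on $(n+0.1,n+3]$ each have a positive probability independent of $n$.

In the first, nothing arrives. Starting closed and switching at $0.8,1.8,\dots,n-0.2$ costs nothing. Admitting the lone particle is therefore worse than optimal by at least $1$.

In the second, one more pair with magnitudes in $[1,3/2]$ arrives in $(n+0.4,n+0.45)$, from the side opposite to pair $n$. Starting open and switching at $1.2,2.2,\dots,n+0.2$ costs at most $3/2$. A schedule that blocks the lone particle must mishandle a whole pair, since it would otherwise need $n+1$ switches in an interval shorter than $n$. Blocking is therefore worse than optimal by at least $1/2$.

The demon decides on the lone particle before it can distinguish the continuations. In both cases the arrivals form a complete cluster, and the excess cost of every cluster is nonnegative. Summing over integer translates of the pattern gives $J-J(t_s)\ge\eta'\eta^{n+1}$ for some $\eta'>0$, which completes the proof of (13).

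## References

[1] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).

[2] N. Rupprecht and D. C. Vural, *Maxwell's demons with finite size and response time*, Phys. Rev. Lett. **123**, 080603 (2019).

[3] N. Rupprecht and D. C. Vural, *Predictive Maxwell's demons*, Phys. Rev. E **102**, 062145 (2020); arXiv:2005.13088.

[4] J. Pickands III, Trans. Amer. Math. Soc. **145**, 51 (1969).

[5] D. Siegmund and B. Yakir, *Tail probabilities for the null distribution of scanning statistics*, Bernoulli **6**, 191 (2000).

[6] H. P. Chan and N. R. Zhang, *Scan statistics with weighted observations*, J. Amer. Statist. Assoc. **102**, 595 (2007).

[7] G. Fayolle and R. Iasnogorodski, Z. Wahrsch. Verw. Gebiete **47**, 325 (1979).

[8] O. Boxma and J. Ivanovs, *Two coupled Lévy queues with independent input*, arXiv:1306.2229.

[9] D. Christou, J. Chen, N. Sharma, A. Akella, S. Chawla and S. Shakkottai, *Online batching with lookahead: adversarial limits and stochastic gains*, arXiv:2610.16013.

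[10] T. Lu, R. Ren and S. Liu, *Stochastic aggregation with prescribed resources and additive delay*, arXiv:2611.13757.

[11] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954).

[12] C. Stone, Ann. Math. Statist. **36**, 546 (1965).

[13] R. M. Łochowski, *Truncated variation, upward truncated variation and downward truncated variation of Brownian motion with drift*, arXiv:0912.4533.

[14] M. Chesney, M. Jeanblanc-Picqué and M. Yor, *Brownian excursions and Parisian barrier options*, Adv. Appl. Probab. **29**, 165 (1997).
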